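# The stationary limit of affine Volterra processes: dynamics, sharp rates and recovery of the past

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnabeyeu, Pagès and Rosenbaum proved that the time shifts of an inhomogeneous affine Volterra process converge weakly to a stationary process, whose dynamics they left open. We identify these dynamics and prove uniqueness in law. We construct a coupling with an explicit rate, which is asymptotically optimal for the fractional kernel. For rough kernels, all finite-dimensional distributions converge in total variation, and we find the exact rates in the fake stationary rough Heston model. On path space, convergence in total variation is false: the future of the stationary process determines its entire past.

## 1. Known results and what is new

Gnabeyeu, Pagès and Rosenbaum [GPR] study nonnegative solutions of
$$X_t=X_0\varphi(t)+\int_0^tK(t-s)\Big[(b(s)-\lambda X_s)\,ds+\varsigma(s)\sqrt{\kappa_0+\kappa_1X_s}\,dW_s\Big].\tag{1}$$
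Here $K$ is completely monotone, $\varphi=1+K*(\lambda-b/m_0)$, $b(t)\to b_\infty$ and $\varsigma^2(t)\to\varsigma_\infty^2$. Their main result, the long run theorem (Theorem 5.7), states that $(X_0,X_{T+\cdot})$ converges weakly to $(X_0,X^\infty)$. The limit is stationary and is described by its Fourier–Laplace transform. No rate is given, and finding an equation for $X^\infty$ is stated as an open problem.

For constant coefficients, the following is known.

- Friesen and Jin [FJ] proved functional weak convergence, and $L^1$ convergence of weighted one-time densities on $(0,\infty)$.
- Ben Alaya, Friesen and Kremer [BFK] proved asymptotic independence and ergodicity.
- In the rough case $X_t$ has an atom at zero [BJ, FGW], whose mass converges [FGW]. With [FJ], this gives total variation convergence of one-time marginals, without a rate.

Bianchi, Bonaccorsi, Cañadas and Friesen [BBCF] obtain polynomial Wasserstein rates for small Lipschitz nonlinearities, by a contraction argument. This excludes the rough square-root equation, for which even pathwise uniqueness fails [H, N].

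To my knowledge, the following results are new, also for constant coefficients.

1. An equation that characterises $X^\infty$ (Theorem 1).
2. A rate for the functional convergence, with the optimal constant in the fractional case (Theorem 2).
3. Total variation convergence of all finite-dimensional laws, with sharp rates (Theorems 3 and 4).
4. Singularity of the path laws, recovery of the past, and failure of strong mixing (Theorem 5).

Items 1 and 2 cover every kernel allowed in [GPR]. Items 3 and 4 concern their rough fractional and gamma kernels. Only the rates require extra regularity of $\varsigma$.

The proofs are guided by the view of $X$ as the occupation density of a superprocess over a subordinator [FL]. Multiplication by the function $\phi$ below is inspired by the $h$-transform of [EP]. No superprocess theory is used.

## 2. Setting and results

Let $\lambda>0$. Let $K\not\equiv0$ be completely monotone, with $\int_0^\varepsilon K^2=O(\varepsilon^{2\vartheta})$ for some $\vartheta\in(0,\frac12]$. Define $r$ by $r=K-\lambda K*r$, and put $r=0$ on $(-\infty,0]$. In the notation of [GPR], $r=f_\lambda/\lambda$.

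The function $r$ is completely monotone and integrable [GLS, Ch. 5, Thm 3.1]. Hence $r\le K$ and $r\in L^2$. The reciprocal of its Laplace transform is a complete Bernstein function [SSV, Thm 7.3]:
$$1/\hat r(z)=k+\chi z+\int_0^\infty(1-e^{-zt})\pi(t)\,dt,\qquad k=1/\|r\|_1,\quad \chi=1/r(0+),$$
with $\pi$ completely monotone. On $[0,\infty)$ put
$$\Pi(t)=\int_t^\infty\pi,\qquad \ell_0=\chi\delta_0+\Pi(t)\,dt,\qquad \ell=\ell_0+k\,dt.$$
Then $r*\ell=1$ on $(0,\infty)$.

Throughout, $X$ is a nonnegative continuous weak solution, with bounded mean, of
$$X_t=m+(r*g)(t)+\int_0^tr(t-s)\sqrt{2q(s)X_s}\,dW_s,\qquad t>0.\tag{2}$$
We assume:

- $m>0$;
- $q\ge0$ is bounded and Borel, with $q(t)\to q_\infty>0$;
- $g=g_0\chi\delta_0+g(t)\,dt$ is a locally finite signed measure on $[0,\infty)$, with $g(t)\to0$ and $r*|g|$ bounded.

We set $q=0$ on $(-\infty,0)$.

This contains the setting of the long run theorem whenever $\kappa_1>0$. (If $\kappa_1=0$, the process is conditionally Gaussian.) Indeed, condition on $X_0=x$ and put $\Xi=x+(1-x/m_0)b_\infty/k$. By variation of constants, $X+\kappa_0/\kappa_1$ solves (2) with
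$$m=\Xi+\kappa_0/\kappa_1,\qquad g=(x-\Xi)\ell+(1-x/m_0)b,\qquad q=\kappa_1\varsigma^2/2.$$
The hypotheses of [GPR] give $\Xi>0$, $q_\infty>0$ and $b\in L^2_{\rm loc}$, so our assumptions hold.

We call $K$ **rough** if $K(t)=e^{-\rho t}t^{\alpha-1}/\Gamma(\alpha)$ with $\frac12<\alpha<1$ and $\rho\ge0$. We call it **fractional** if also $\rho=0$. For rough kernels,
$$\chi=0,\qquad \pi(t)=\frac{\alpha e^{-\rho t}t^{-1-\alpha}}{\Gamma(1-\alpha)},\qquad r(t)=e^{-\rho t}t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha).$$
For the fractional kernel, $k=\lambda$ and $r\sim\pi/\lambda^2$ at infinity.

**Theorem 1 (dynamics).** The equation
$$X^\infty_t=m+\int_{-\infty}^tr(t-s)\sqrt{2q_\infty X^\infty_s}\,dW_s,\qquad t\in\mathbb R,\tag{3}$$
has a nonnegative continuous weak solution with bounded mean. Such a solution is unique in law and stationary, and $X_{T+\cdot}\Rightarrow X^\infty$ in $C(\mathbb R_+)$.

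Thus, given $X_0$, the limit in [GPR] solves
$$X_t^\infty=\Xi+\frac{\varsigma_\infty}{\lambda}\int_{-\infty}^tf_\lambda(t-s)\sqrt{\kappa_0+\kappa_1X_s^\infty}\,dW_s.$$

**Theorem 2 (coupling).** Suppose that $q$ is eventually absolutely continuous, with $V(t):=\int_t^\infty|q'|<\infty$. There are constants $a,C$ and a coupling of $X$ and $X^\infty$ such that, for all $t>a$,
$$\mathbb E|X_t-X_t^\infty|\le\mathcal E(t):=C\int_{t-a}^\infty r+C\int_a^tr(t-s)\big(|g(s)|+V(s)\big)\,ds.$$
For $0<\eta<\vartheta/(1+\vartheta)$ and $T>a$, the same coupling satisfies
$$\mathbb E\sup_{[T,T+1]}|X-X^\infty|\le C_\eta\sup_{[T,T+1]}\mathcal E^\eta.$$
If $K$ is fractional, $g(t)\sim g_*t^{-\alpha}$ with $g_*\ne0$, and $V(t)=o(t^{-\alpha})$, then
$$\mathbb E|X_t-X_t^\infty|\sim|g_*|\,t^{-\alpha}/\lambda,$$
and no coupling is asymptotically better.

The exponent $\eta$ in the uniform bound is not claimed to be optimal.

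Fix $t_1<\dots<t_n$ and put $T_i=T+t_i$. Let $D(T)$ be the total variation distance between the laws of $(X_{T_i})_{i\le n}$ and $(X^\infty_{t_i})_{i\le n}$. Put
$$w(t)=t^{-\alpha}(1+t)^{-1}1_{t>0}.$$

**Theorem 3 (total variation).** If $K$ is rough, then $D(T)\to0$. Moreover, for large $T$,
$$D(T)\le C\sum_{i=1}^n\Big[(w*|g|)(T_i)+|q(T_i)-q_\infty|+\int_{\mathbb R}|q(T_i)-q(s)|\,w(T_i-s)^2\,ds\Big].\tag{4}$$
In particular, suppose that $q$ is eventually $C^1$ and $|g|+|q-q_\infty|+|q'|=O(t^{-\beta})$, where $0<\beta\le1+\alpha$. Then $D(T)=O(T^{-\beta})$. If $g=0$, this holds for $\beta\le1+2\alpha$.

**Theorem 4 (exact rates).** In (1), let $K$ be fractional, $\kappa_0=0$, $b\equiv\lambda m_0$ and $X_0\in L^2$. Compute $D(T)$ with the unconditional law of $X$.

(a) Let $\varsigma$ be the stabilizer of [GPR], defined by $r^2*\varsigma^2=c(1-h^2)$, where $c>0$ and $h(t)=\lambda\int_t^\infty r$. Then
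$$D(T)\asymp T^{-\alpha}\ \text{ if }\ \mathbb EX_0\ne m_0,\qquad D(T)\asymp T^{-2\alpha}\ \text{ if }\ \mathbb EX_0=m_0.$$

(b) If $\varsigma$ is constant and $X_0=m_0$, then $D(T)\asymp T^{-1-2\alpha}$.

Case (a) is the variance process of the fake stationary rough Heston model. It follows that no initial law in $L^2$ makes its one-time marginals constant, so it has no fake stationary regime "of type II". It also converges more slowly than the ordinary rough Heston variance started at its mean.

**Theorem 5 (path space).** Let $K$ be rough. Then $p_0:=\mathbb P(X_0^\infty=0)\in(0,1)$, and the following hold for all $T,L>0$.

(a) The laws of $X$ and $X^\infty$ on $C[T,T+L]$ are at total variation distance at least $p_0$. Their laws on $C[T,\infty)$ are mutually singular.

(b) The whole path $(X_t^\infty)_{t\in\mathbb R}$ is almost surely a measurable function of $(X_t^\infty)_{t\ge T}$. In particular, $X^\infty$ is not strongly mixing in Rosenblatt's sense.

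## 3. Tools

### 3.1 A norm on Laplace transforms

For $F:(0,\infty)^n\to\mathbb R$, let $\|F\|$ be the total variation norm of the finite signed measure on $\mathbb R_+^n$ with Laplace transform $F$. Put $\|F\|=\infty$ if there is no such measure. This norm is submultiplicative.

By the Stone–Weierstrass and Riesz theorems, $\|F\|$ is the supremum of $|\sum_jc_jF(\theta^j)|$ over finite sums with $\sup_x|\sum_jc_je^{-\theta^j\cdot x}|\le1$. Hence the norm is lower semicontinuous under pointwise limits, and $\|\int F_s\,ds\|\le\int\|F_s\|\,ds$.

An **exponent** is the Laplace exponent of an infinitely divisible law on $\mathbb R_+^n$. Exponents are stable under $\Psi\mapsto\Psi/(1+c\Psi)$ for $c\ge0$, by subordination. Under a linear bound in $\theta$, they are also stable under positive mixtures and pointwise limits. Complete Bernstein functions have the same stability properties [SSV, Ch. 7].

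For exponents $\Psi,\Psi'$ and $N>0$,
$$\|e^{-\Psi}\|=\Big\|\frac N{N+\Psi}\Big\|=1,\qquad\|e^{-\Psi}-e^{-\Psi'}\|\le\|\Psi-\Psi'\|.\tag{5}$$
The inequality follows from $e^{-\Psi}-e^{-\Psi'}=(\Psi'-\Psi)\int_0^1e^{-x\Psi-(1-x)\Psi'}dx$.

### 3.2 The Riccati equation

Write $R\nu(s)=\int r(t-s)\,\nu(dt)$. In this subsection, $q\ge0$ is any bounded Borel function on $\mathbb R$, and $\mu\ge0$ is a finite measure with support bounded above. Consider
$$v=R(\mu-qv^2).\tag{6}$$
If $r$ is bounded or $\mu$ is finitely supported, the construction below works at every point. Otherwise it works almost everywhere. This suffices, because then $\chi=0$ and we integrate $v$ only against absolutely continuous measures.

**Lemma 1.** Equation (6) has a solution $v=v[\mu;q]$ with $0\le v\le R\mu$. On $\mathbb R$, or on any right half-line, it is the only $L^2$ solution vanishing near $+\infty$. Moreover:

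(i) $v$ increases with $\mu$ and decreases with $q$, and $v[\mu;cq]=v[c\mu;q]/c$ for $c>0$. The value $v(s)$ depends only on $\mu$ and $q$ on $(s,\infty)$.

(ii) If $\mu=\sum_{i\le n}\theta_i\delta_{t_i}$, then $v(s)$ is an exponent in $\theta$. If $n=1$, it is a complete Bernstein function.

*Proof.* Let $r_N\ge0$ and $R_N$ be defined with $\lambda+N$ in place of $\lambda$. Then $R=R_N+NR_NR$. Put $Q_N(f)=qf^2/(1+qf/N)$ and
$$\Theta_Nf=R_N\Big(\mu+\frac{Nf}{1+qf/N}\Big)=R_N\big(\mu+Nf-Q_N(f)\big).$$
This map is increasing on nonnegative functions, and $\Theta_N(R\mu)\le R\mu$. Its iterates from $0$ therefore increase to a fixed point $v_N\le R\mu$. The resolvent identity gives $v_N=R(\mu-Q_N(v_N))$.

For $N'>N$ we have $Q_{N'}\ge Q_N$, so
$$v_N=R_{N'}\big(\mu+N'v_N-Q_N(v_N)\big)\ge\Theta_{N'}v_N.$$
Hence $v_{N'}\le v_N$. The decreasing limit solves (6), by dominated convergence. Properties (i) and (ii) hold for every iterate and pass to both limits.

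If $v,v'$ are two solutions, then $y=v-v'$ satisfies $y=-R(q(v+v')y)$. Young's inequality gives
$$\|e^{\beta\cdot}y\|_2\le\|e^{-\beta\cdot}r\|_2\,\|q(v+v')\|_2\,\|e^{\beta\cdot}y\|_2.$$
Taking $\beta$ large gives $y=0$. ∎

**Lemma 2.** Suppose that $y=R(f-cy)$, where $f\in L^1$, $c,y\in L^2$ and $c\ge0$. Then $k|\int y|\le\int|f|$. If these functions depend on $\theta$ and each $c(s)$ is an exponent, then
$$k\Big\|\int y(s)\,ds\Big\|\le\int\|f(s)\|\,ds.$$

*Proof.* Let $G_N$ be the increasing limit of the iterates from $0$ of
$$G\mapsto r_N*\Big(k+\frac{N^2}{N+c}\,G\Big),$$
with convolution on $\mathbb R$. Since $\|r_N\|_1=1/(k+N)$, all iterates lie in $[0,1]$. In the second case they also have norm at most $1$, by (5).

As in Lemma 1, $G_N=1-r*(\frac{Nc}{N+c}G_N)$, and $G_N$ decreases to a solution of $G=1-r*(cG)$. This solution satisfies the same bounds. By Fubini's theorem,
$$\int cGy=\int\big(r*(cG)\big)(f-cy)=\int(1-G)(f-cy).$$
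Therefore $\int Gf=\int(f-cy)=k\int y$. Both claims follow. ∎

### 3.3 A commutator identity

**Lemma 3.** For $s<a<t$,
$$r(t-s)=\chi\,r(a-s)r(t-a)+\int_s^a\!\!\int_a^tr(x-s)\pi(y-x)r(t-y)\,dy\,dx.\tag{7}$$
Let $\phi$ be absolutely continuous with $\phi'\in L^1$, and put
$$B_\phi u(s)=-\chi\phi'(s)u(s)+\int_s^\infty(\phi(s)-\phi(y))\pi(y-s)u(y)\,dy.$$
If $u=R\nu$ for a finite signed measure $\nu$, then $B_\phi u\in L^1$ and
$$\phi u=R(\phi\nu+B_\phi u).\tag{8}$$

*Proof.* Take $s=0$ and put $p(y)=\int_0^a\pi(y-x)r(x)\,dx$. Subtracting the identities $\ell*r=1$ at $t$ and at $a$ gives
$$\big(\ell*(r1_{(a,\infty)})\big)(t)=\chi r(a)+\int_a^tp.$$
The right side of (7), as a function of $t>a$, solves the same equation. Convolution with $\ell$ is injective, and both sides of (7) are continuous in $t>a$. This proves (7).

Multiply (7) by $-\phi'(a)$, integrate over $a\in(s,t)$, and then integrate against $\nu(dt)$. This gives (8). Finally, $\ell_0*r\le1$ gives $\|B_\phi u\|_1\le\|\phi'\|_1|\nu|(\mathbb R)$. ∎

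### 3.4 Moments and the affine formula

Redefine $X_t=0$ for $t\le0$; the initial value is encoded in $m$ and $g$. Both $X$ and any solution of (3) then have the form
$$Y_t=(r*\gamma)(t)+\int_{-\infty}^tr(t-s)\,dM_s,\qquad d\langle M\rangle_s=2q(s)Y_s\,ds.\tag{9}$$
For $X$, we have $\gamma=m\ell+g$. For (3), we have $\gamma=km\,dt$ on $\mathbb R$, and $q$ is replaced by $q_\infty$.

The Burkholder–Davis–Gundy and Minkowski inequalities give, for $p\ge1$,
$$\Big\|\int f\,dM\Big\|_{L^{2p}(\mathbb P)}^2\le C_p\|f\|_2^2\,\sup_s\|Y_s\|_{L^p(\mathbb P)}.$$
By induction, all moments of $Y$ are bounded. Since $r$ decreases on $(0,\infty)$, we have $\|r(\cdot+\varepsilon)-r\|_{L^2(\mathbb R)}^2\le2\int_0^\varepsilon r^2$. So $\bar Y=Y-\mathbb EY$ satisfies
$$\|\bar Y_t-\bar Y_s\|_{L^p(\mathbb P)}\le C_p|t-s|^\vartheta\qquad\text{for all }p.\tag{10}$$

The next lemma is a version of known formulas [ALP, ER]. We prove it because we need it with an infinite past. For $a\ne0$, define
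$$\gamma_a=\chi Y_a\delta_a+1_{t>a}\Big[\gamma(dt)+\Big(\int_{-\infty}^a\pi(t-s)Y_s\,ds\Big)dt\Big].\tag{11}$$

**Lemma 4.** For $t>a$, $\mathbb E[Y_t\mid\mathcal F_a]=(r*\gamma_a)(t)$. With $v=v[\mu;q]$,
$$\mathbb Ee^{-\int Yd\mu}=e^{-\int v\,d\gamma}.$$
If $\mu$ is carried by $(a,\infty)$, then also $\mathbb E[e^{-\int Yd\mu}\mid\mathcal F_a]=e^{-\int v\,d\gamma_a}$.

*Proof.* For the first claim, insert (7) in the part $s<a$ of (9) and use the stochastic Fubini theorem. It applies because $r\in L^2$ and
$$\int_{-\infty}^a\int_a^t\pi(y-x)r(t-y)\,dy\,dx=(\Pi*r)(t-a)\le1.$$

Next put $\nu=\mu-qv^2\,ds$, so that $v=R\nu$. Define
$$U_a=\int v\,d\gamma+\int_{-\infty}^av\,dM+\int_{-\infty}^aqv^2Y\,ds.$$
By Itô's formula, $e^{-U}$ is a local martingale. By stochastic Fubini, the first two terms of $U_a$ sum to $\int\mathbb E[Y_t\mid\mathcal F_a]\,\nu(dt)$. Hence
$$U_a=\int_{(-\infty,a]}Y\,d\mu+\int v\,d\gamma_a\ge-\int v\,d|\gamma|.$$
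The lower bound is finite because $r*|\gamma|$ is bounded. So $e^{-U}$ is a bounded martingale. To conclude, note that $U_{-\infty}=\int v\,d\gamma$, and that $U_a=\int Y\,d\mu$ for large $a$. ∎

Now let $\mu=\sum_i\theta_i\delta_{T_i}$ with all $T_i>0$, and put
$$\Psi^q(\theta)=km\int_{\mathbb R}v[\mu;q](s)\,ds.$$
For $X$, the measure $\nu$ is carried by $(0,\infty)$. Therefore $\int v\,d\ell=\nu(\mathbb R)=k\int_{\mathbb R}v$. Lemma 4 now gives
$$\mathbb Ee^{-\sum\theta_iX_{T_i}}=e^{-\Psi^q-\int v\,dg},\qquad\mathbb Ee^{-\sum\theta_iX^\infty_{T_i}}=e^{-\Psi^{q_\infty}}.\tag{12}$$

## 4. Proof of Theorem 1

Lemma 4 gives uniqueness in law. Stationarity follows because (3) is invariant under shifts.

For existence we use [ALP, Thm 6.1]. For our kernels, it gives a nonnegative continuous weak solution of the square-root equation with initial value $m$, drift $\lambda(m-x)$ and diffusion coefficient $\sqrt{2q_\infty x}$. Start this solution at time $-N$. By variation of constants,
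$$X^N_t=m+\int_{-N}^tr(t-s)\,dM^N_s,\qquad d\langle M^N\rangle=2q_\infty X^N\,dt.$$
Normalise $M_0^N=0$, and extend both processes as constants before $-N$. By the moment bounds of §3.4, $(X^N,M^N)$ is tight in $C(\mathbb R;\mathbb R^2)$. Let $(X^\infty,M)$ be a limit point.

Use the filtration generated by $X^\infty$ and the past increments of $M$. By uniform integrability, $\mathbb EX_t^\infty=m$, and $M$ has martingale increments with $d\langle M\rangle=2q_\infty X^\infty dt$. For every step function $\tilde r$ with compact support in $(0,\infty)$, Fatou's lemma gives
$$\mathbb E\Big|X_t^\infty-m-\int\tilde r(t-s)\,dM_s\Big|^2\le2q_\infty m\|r-\tilde r\|_2^2.$$
Let $\tilde r\to r$ in $L^2$. With an independent two-sided Brownian motion $W'$, put
$$dW=1_{X^\infty>0}(2q_\infty X^\infty)^{-1/2}dM+1_{X^\infty=0}\,dW'.$$
By Lévy's characterisation, $W$ is a Brownian motion, and (3) holds.

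For convergence, let $v=v[\mu;q]$ and $u=v[\mu;q_\infty]$, with $\mu$ as in (12). Lemma 2, applied to $y=v-u$ and $c=q(v+u)$, gives
$$|\Psi^q-\Psi^{q_\infty}|\le m\int|q-q_\infty|u^2\longrightarrow0\qquad(T\to\infty).\tag{13}$$
Also $|\int v\,dg|\le\sum_i\theta_i(r*|g|)(T_i)\to0$. So the finite-dimensional laws converge. Tightness follows from (10) and $\mathbb EX_t\to m$. ∎

## 5. Proof of Theorem 2

We place both processes below a common one.

Choose $a>0$ such that, on $[a,\infty)$, $q$ is absolutely continuous, $q\ge q_\infty/2$ and $|g|\le km$. Take $Y^1=X$ and $Y^2=X^\infty$ independent, and write $q_1=q$, $q_2=q_\infty$. The corresponding measures $\gamma_a^1,\gamma_a^2$ from (11) are nonnegative. Define
$$\phi_1(t)=\exp\int_{t\vee a}^\infty(q'/q)^+,\qquad\phi_2(t)=\exp\int_{t\vee a}^\infty(q'/q)^-.$$
These functions are nonincreasing. On $[a,\infty)$ they satisfy $1\le\phi_j\le1+CV$ and $\phi_1q_1=\phi_2q_2=:\tilde q$. Put $\tilde q=0$ elsewhere.

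Let $\hat\gamma=\phi_1\gamma_a^1\vee\phi_2\gamma_a^2$, and define nonnegative random measures
$$\beta^j=\hat\gamma-\phi_j\gamma_a^j+1_{t>a}\Big[-\chi\phi_j'(t)Y_t^j+\int_a^t(\phi_j(s)-\phi_j(t))\pi(t-s)Y_s^j\,ds\Big]dt.$$
By Lemmas 3 and 4, $(r*\beta^j)(t)$ has finite expectation. By Lemma 1(ii) and Kolmogorov's extension theorem, there is a nonnegative process $Z^j$, indexed by the rationals in $(a,\infty)$, such that
$$\mathbb E\big[e^{-\int Z^jd\mu}\mid Y^1,Y^2\big]=e^{-\int u\,d\beta^j},\qquad u=v[\mu;\tilde q],$$
for finitely supported $\mu$. Put $\hat Y^j=\phi_jY^j+Z^j$, so that $\hat Y^j\ge Y^j$.

**The processes $\hat Y^1$ and $\hat Y^2$ have the same law.** Let $\mu_j=\phi_j\mu+1_{(a,\infty)}B_{\phi_j}u\,ds$, a finite nonnegative measure. By the definition of $\beta^j$,
$$\int\phi_jY^j\,d\mu+\int u\,d\beta^j=\int Y^j\,d\mu_j+\int u\,d(\hat\gamma-\phi_j\gamma_a^j).$$
By (8), $\phi_ju=R(\mu_j-q_j(\phi_ju)^2)$ on $[a,\infty)$. So $v[\mu_j;q_j]=\phi_ju$ there. Conditioning on both pasts up to time $a$ and applying Lemma 4 gives
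$$\mathbb Ee^{-\int\hat Y^jd\mu}=\mathbb Ee^{-\int u\,d\hat\gamma}.$$
The right side does not depend on $j$. Since $u\le R\mu$, this formula also gives $\mathbb E\hat Y_t^j\le\mathbb E(r*\hat\gamma)(t)$.

Glue the laws of $(Y^1,\hat Y^1)$ and $(Y^2,\hat Y^2)$ along their common marginal $\hat Y$. In the resulting coupling, for rational $t>a$,
$$\mathbb E|X_t-X_t^\infty|\le\mathbb E(2\hat Y_t-X_t-X_t^\infty)\le(r*\Delta)(t),\tag{14}$$
where the deterministic measure $\Delta$ is given by
$$\Delta:=\mathbb E(2\hat\gamma-\gamma_a^1-\gamma_a^2)\le(1+CV)\,\mathbb E|\gamma_a^1-\gamma_a^2|+CV\,\mathbb E\gamma_a^2.$$

**The general bound.** We have $\mathbb E\gamma_a^2=m\ell(\cdot-a)$. The density of $\gamma_a^1-\gamma_a^2$ at $t>a$ is
$$g(t)+\int_0^a\pi(t-s)(Y^1_s-Y^2_s)\,ds-\int_{-\infty}^0\pi(t-s)(Y^2_s-m)\,ds.\tag{15}$$
Both integrals have first absolute moment at most $C\Pi(t-a)$. Hence
$$\Delta\le C\ell_0(\cdot-a)+C(|g|+V)1_{t>a}\,dt.$$
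In particular, $r*\Delta$ is continuous on $(a,\infty)$, so Fatou's lemma extends (14) to all $t>a$. Since $(r*\ell_0)(t)=k\int_t^\infty r$, the first bound follows.

For the uniform bound, use a grid of mesh about $\varepsilon\le1$ in $[T,T+1]$. Note that $|\mathbb EX_t-m|\le\mathcal E(t)$. By (10) and Kolmogorov's criterion, for any $\vartheta'<\vartheta$,
$$\mathbb E\sup_{[T,T+1]}|X-X^\infty|\le C\varepsilon^{-1}\sup_{[T,T+1]}\mathcal E+C\varepsilon^{\vartheta'}.$$
Now optimise over $\varepsilon$.

**The sharp constant.** Let $K$ be fractional. The first integral in (15) is $O(t^{-1-\alpha})$ in $L^1(\mathbb P)$. For $f\in L^1\cap L^2$,
$$\int f(s)(Y_s^2-m)\,ds=\int Rf\,dM,$$
and this has $L^2(\mathbb P)$ norm at most $C\|f\|_2$. So the second integral in (15) is $O(t^{-\alpha-1/2})$.

The density of $\Delta$ is therefore at most $(|g_*|+o(1))t^{-\alpha}$. Since $\|r\|_1=1/\lambda$ and $r=O(t^{-1-\alpha})$, we obtain
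$$(r*\Delta)(t)\le(|g_*|/\lambda+o(1))\,t^{-\alpha}.$$
Conversely, every coupling satisfies $\mathbb E|X_t-X_t^\infty|\ge|(r*g)(t)|\sim|g_*|t^{-\alpha}/\lambda$. ∎

## 6. Proof of Theorem 3

In this section $K$ is rough. The first lemma is a Keller–Osserman type bound. Short-time bounds of this kind underlie the results on the atom at zero in [BJ, FGW].

**Lemma 5.** If $q\ge q_*>0$ on $[t-1,t]$, then for almost every $s$,
$$\sup_\theta v[\theta\delta_t;q](s)\le Cw(t-s).$$
The constant depends only on $q_*,\alpha,\lambda,\rho$.

*Proof.* First let $\rho=0$, and use the variable $\tau=t-s\in(0,1]$. Put $z(\tau)=A\tau^{\alpha-1}(\varepsilon+\tau)^{1-2\alpha}$. Then
$$y(\tau):=(\Pi*z)(\tau)=\frac A{\Gamma(1-\alpha)}\int_0^1(1-x)^{-\alpha}x^{\alpha-1}(\varepsilon+\tau x)^{1-2\alpha}dx.$$
Using $\varepsilon+\tau x\ge x(\varepsilon+\tau)$, we find
$$y(0)=A\Gamma(\alpha)\varepsilon^{1-2\alpha},\qquad y'\ge-AC_\alpha(\varepsilon+\tau)^{-2\alpha},\qquad z^2\ge A^2(\varepsilon+\tau)^{-2\alpha}.$$
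Take $A=C_\alpha/q_*$. Since $K*\Pi=1$, we have $z=r*(\mu'-q_*z^2)$ on $(0,1]$, where
$$\mu'=y(0)\delta_0+(y'+\lambda z+q_*z^2)\,d\tau\ge y(0)\delta_0.$$
For small $\varepsilon$, $y(0)\ge\theta$. Lemma 1 then gives $v\le z\le A\tau^{-\alpha}$.

If $\rho>0$, then $e^{\rho\tau}v$ solves the fractional equation with coefficient $qe^{-\rho\tau}$. So the same bound holds with another constant.

For $\tau>1$, let $\phi$ equal $1$ on $(-\infty,t-1]$, equal $0$ on $[t,\infty)$, and be linear in between. By (8), $\phi v\le RB_\phi v$. The function $B_\phi v$ involves only the values of $v$ on $(t-1,t)$. Since $(1\wedge\tau)\pi(\tau)\le Cw(\tau)$ and $r\le Cw$,
$$v(t-\tau)\le C(w*w*w)(\tau)\le C'w(\tau/3)\le C''w(\tau).\qquad∎$$

Take $T$ so large that $q\ge q_\infty/2$ on $[T_1-1,\infty)$. Let $v=v[\sum_i\theta_i\delta_{T_i};q]$ and $w_i(s)=w(T_i-s)$. By Lemmas 1 and 5, the exponent $v(s)$ has no drift, and
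$$v(s)=\int(1-e^{-\theta\cdot x})\,\Lambda_s(dx),\qquad\Lambda_s(x_i>0)\le Cw_i(s),\qquad\|v(s)\|\le C\sum_iw_i(s).\tag{16}$$
These bounds, and the next lemma, also hold with $q_\infty$ in place of $q$.

**Lemma 6 (dilations).** Uniformly in large $T$, for all $c_1,\dots,c_n>0$,
$$\|\Psi^q(c_1\theta_1,\dots,c_n\theta_n)-\Psi^q(\theta)\|\le C\sum_i|\log c_i|.$$

*Proof.* The norm is invariant under dilations, so it suffices to change one coordinate $i$. Let $v'$ be $v$ with $\theta_i$ replaced by $c_i\theta_i$. Let $v_0,v_0'$ be $v,v'$ with all other coordinates set to zero. Put $y_0=v_0'-v_0$.

By Lemmas 1(ii) and 5, $v_0(s)$ is a bounded complete Bernstein function vanishing at $0$. So
$$v_0(s)=\int_{(0,\infty)}\frac{\theta_i}{\theta_i+z}\,\sigma_s(dz),$$
where $\sigma_s$ has mass at most $Cw_i(s)$. Thus its Lévy measure is a mixture of exponential laws. Since $\int_0^\infty|z\partial_z(ze^{-zx})|\,dx=2/e$, we get
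$$\|y_0(s)\|\le C|\log c_i|\,w_i(s).$$

By (6), $y=v'-v-y_0$ solves $y=R(f-cy)$ with
$$c=q(v+v'),\qquad f=-q\,(v-v_0+v'-v_0')\,y_0.$$
By (16), both $\|v-v_0\|$ and $\|v'-v_0'\|$ are at most $C\sum_{j\ne i}w_j$. For $j\ne i$, the integral $\int w_iw_j$ is finite and independent of $T$. Lemma 2 therefore gives $\|\int y\|\le C|\log c_i|$. Adding the bound for $y_0$ completes the proof. ∎

**Step 1: removing $g$.** Let $F$ be the Laplace transform of $(X_{T_i})_i$, and put $\Psi_\pm=\int v\,dg^\pm$. By (12),
$$F-e^{-\Psi^q}=F(1-e^{-\Psi_-})-e^{-\Psi^q}(1-e^{-\Psi_+}).$$
By (5) and (16),
$$\|F-e^{-\Psi^q}\|\le C\sum_i(w*|g|)(T_i),$$
which tends to zero. It remains to compare $e^{-\Psi^q}$ with $e^{-\Psi^{q_\infty}}$.

**Step 2: the bound (4).** Put $\varepsilon=\max_i|q(T_i)-q_\infty|$. Let $\phi$ be the piecewise linear function that equals $q_\infty/q(T_i)$ at each $T_i$ and equals $1$ outside $[T_1-1,T_n+1]$. Then $|\phi-1|+|\phi'|\le C\varepsilon$.

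Let $u=v[\mu/\phi;q_\infty]$, where $\mu=\sum_i\theta_i\delta_{T_i}$. By (8), $y=v-\phi u$ solves $y=R(f-cy)$ with
$$c=q(v+\phi u),\qquad f=(q_\infty-q\phi)\phi u^2-B_\phi u.$$
Since $|\phi(s)-\phi(x)|\pi(x-s)\le C\varepsilon w(x-s)$, we have $\int\|B_\phi u\|\le C\varepsilon$. For every $i$,
$$|q_\infty-q(s)\phi(s)|\le C|q(T_i)-q(s)|+C\varepsilon|T_i-s|.$$
Also $\|u^2\|\le C\sum_iw_i^2$ and $\int\tau w(\tau)^2d\tau<\infty$. Write $v-u=y+(\phi-1)u$ and apply Lemma 2. This gives
$$\Big\|\Psi^q-km\int u\Big\|\le C\varepsilon+C\sum_i\int|q(T_i)-q(s)|\,w_i(s)^2ds.$$
The function $km\int u$ is $\Psi^{q_\infty}$ evaluated at $(\theta_i/\phi(T_i))_i$. By Lemma 6, it is within $C\varepsilon$ of $\Psi^{q_\infty}$. Together with (5) and Step 1, this proves (4). The power rates follow by splitting the integrals in (4) at $s=T_i/2$.

**Step 3: convergence without regularity of $q$.** Let $Y^T$ and $Y$ be random vectors with Laplace transforms $e^{-\Psi^q}$ and $e^{-\Psi^{q_\infty}}$. By (13), $Y^T\Rightarrow Y$.

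Put $\bar v=\sup_\theta v[\theta\delta_0;q_\infty]$. By Lemma 5,
$$\mathbb P(Y_i=0)=p_0=e^{-km\int\bar v}\in(0,1).\tag{17}$$
Similarly, $\mathbb P(Y_i^T=0)=\exp(-km\int\Lambda_s(x_i>0)\,ds)$. By Lemma 1(i), for fixed $s<0$,
$$\limsup_{T\to\infty}\Lambda_{T_i+s}(x_i>0)\le\bar v(s).$$
The domination in (16) then gives $\liminf_T\mathbb P(Y_i^T=0)\ge p_0$.

Along any sequence $T\to\infty$, realise $Y^T\to Y$ almost surely. Then $\mathbb P(Y_i^T=0<Y_i)\to0$. By the last paragraph, also $\mathbb P(Y_i=0<Y_i^T)\to0$. So, with probability tending to one, the two vectors have the same zero coordinates. The ratios of their other coordinates tend to one.

Let $U$ be an independent vector whose coordinates have independent $N(0,\delta^2)$ logarithms. Conditioning on $(Y^T,Y)$ shows that $d_{TV}(UY^T,UY)\to0$, where products are coordinatewise. By Lemma 6 and (5), both $d_{TV}(UY^T,Y^T)$ and $d_{TV}(UY,Y)$ are at most $C\delta$. Letting $\delta\to0$ gives $D(T)\to0$. ∎

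## 7. Proof of Theorem 4

Here $m=m_0$. Given $X_0=x$, we have $g=(x-m)\Pi$ and $\gamma=\lambda m+x\Pi$. Note that $h\sim\Pi/\lambda\asymp t^{-\alpha}$. Put $\omega=q_\infty\|r\|_2^2$.

**Asymptotics of the stabilizer.** In case (a),
$$r^2*q=\omega(1-h^2)=\omega\,(1*p),\qquad p=2\lambda hr.$$
The kernel $r^2$ is completely monotone, integrable and unbounded. As in §2, it follows that $r^2*(\|r\|_2^{-2}+j)=1$. Here $j$ is the tail of the Lévy measure of the complete Bernstein function $1/\widehat{r^2}$.

Since $2\alpha>1$, we have $\int t^2r^2<\infty$. So $1/\widehat{r^2}$ has a finite second derivative at $0$, and its Lévy measure has a finite second moment. Hence $j\in L^1$ and $j=O(t^{-2})$. Inverting the convolution gives
$$q=q_\infty(1-h^2)+\omega\,j*p.$$
Both $j$ and $p$ are completely monotone, integrable and $O(t^{-2})$. By convexity, their derivatives are $O(t^{-3})$. Splitting the convolution at $t/2$ gives $j*p=O(t^{-2})$ and $(j*p)'=O(t^{-3})$. Therefore
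$$q/q_\infty=1-h^2+O(t^{-2}),\qquad q'=O(t^{-1-2\alpha}).\tag{18}$$
In particular, for $x\ne m$ the sharp part of Theorem 2 applies, with $g_*=(x-m)/\Gamma(1-\alpha)$.

**Upper bounds.** Let $F_x$ be the Laplace transform of $(X_{T_i})_i$ given $X_0=x$. Then
$$F_x=e^{-\Psi^q-(x-m)I},\qquad I=\int_0^\infty v\,\Pi.$$
Since $\gamma\ge0$, this formula defines a function of norm $1$ for every $x\ge0$. By (16), $\|I\|=O(T^{-\alpha})$. Taylor's formula in $x$ gives
$$\|\mathbb EF_{X_0}-F_m\|\le|\mathbb EX_0-m|\,\|I\|+\tfrac12\mathbb E(X_0-m)^2\,\|I\|^2.$$
By Step 2 of §6, $\|F_m-e^{-\Psi^{q_\infty}}\|$ is $O(T^{-2\alpha})$ in case (a) and $O(T^{-1-2\alpha})$ in case (b). This proves the upper bounds.

**Lower bounds.** It suffices to take $n=1$ and $t_1=0$, and to bound the difference of Laplace transforms from below at one value of $\theta$. With $v=v[\theta\delta_T;q]$ and $u=v[\theta\delta_T;q_\infty]$, put
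$$J_T=\lambda\int v=\theta-\int qv^2,\qquad J(\theta)=\lambda\int u=\theta-q_\infty\int u^2.$$
Then $F_m=e^{-mJ_T}$, and the limiting transform is $e^{-mJ}$.

*Case (b).* Here $v=u$ on $[0,T]$, so $J_T-J=q_\infty\int_{-\infty}^0u^2$. For small $\theta$ and all $\tau\ge1$,
$$u(T-\tau)\ge\theta r(\tau)-q_\infty\theta^2(r*r^2)(\tau)\ge\theta r(\tau)/2.$$
So $J_T-J\ge cT^{-1-2\alpha}$, as required.

*Case (a).* Write $h=h(T)$. By (18), $q/q_\infty=1-h^2+o(h^2)$ uniformly on $[T-T^{3/4},T]$. Changing $q$ to the left of this interval changes $J_T$ by
$$O\Big(\int_{T^{3/4}}^\infty r^2\Big)=o(h^2).$$
For the constant coefficient $cq_\infty$, the value of $J_T$ is $J(c\theta)/c$. Monotonicity in $q$ therefore gives
$$J_T=J-h^2(\theta J'-J)+o(h^2).$$
Since $v\le\theta r(T-\cdot)$, we also have $I\sim\Pi(T)J/\lambda\sim hJ$.

If $\mathbb EX_0\ne m$, then
$$\mathbb EF_{X_0}=e^{-mJ}\big(1-(\mathbb EX_0-m)hJ+o(h)\big),$$
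which gives the lower bound $cT^{-\alpha}$.

If $\mathbb EX_0=m$, put $\omega'=\operatorname{Var}(X_0)/(2m)$. Then
$$\mathbb EF_{X_0}=e^{-mJ}\big(1+mh^2[\omega'J^2+\theta J'-J]+o(h^2)\big).$$
We must show that the bracket is nonzero for some $\theta$. Otherwise $(\theta/J)'=\omega'$, so that
$$J=\frac\theta{1+\omega'\theta}=\theta-\omega'\theta^2+\omega'^2\theta^3+O(\theta^4).$$
On the other hand, iterating (6) in $L^2$ gives
$$J=\theta-\omega\theta^2+2q_\infty^2\theta^3\int r\,(r*r^2)+O(\theta^4).$$
So we would have $\omega'=\omega$ and $\int r\,(r*r^2)=\frac12\|r\|_2^4$. But $r$ is strictly decreasing, so
$$\int r\,(r*r^2)=\int_0^\infty r(s)^2\int_0^\infty r(x)r(x+s)\,dx\,ds>\int_0^\infty r(s)^2\int_s^\infty r(x)^2\,dx\,ds=\tfrac12\|r\|_2^4.$$
This contradiction completes the proof. ∎

## 8. Proof of Theorem 5

It was observed in [FGW] that the zero set obstructs equivalent changes of drift. We show that the zero set reveals the drift (11), and that this drift encodes the past.

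**Step 1: the zero set.** By (17), $p_0\in(0,1)$. By monotonicity of $v$ in $\mu$,
$$\mathbb P(X_0^\infty=X_t^\infty=0)\le\exp\Big(-km\int_{-\infty}^0\bar v-km\int_{-t}^0\bar v\Big)\longrightarrow p_0^2\qquad(t\to\infty).$$
So the fraction of time that $X^\infty$ spends at zero in a long interval converges to $p_0$ in $L^2$.

For $L\le\infty$, let $A_L$ be the event that the zeros of $X^\infty$ in $[T,T+L)$ have positive Lebesgue measure. Then $\mathbb P(A_L)\ge p_0$ by Fubini's theorem, and $\mathbb P(A_\infty)=1$.

The law of $X^\infty|_{(-\infty,0)}$ has no atoms. Indeed, by Lemma 6 the only atom of $X_t^\infty$ is $0$. So the only possible atom is the zero path, and this is excluded because the fraction of time at zero tends to $p_0<1$.

**Step 2: reading off the drift.** Let $Y$ be $X$ or $X^\infty$. By Lemma 4, for $t>T$,
$$Y_t=\int_T^tr(t-s)\big(\gamma_T(s)\,ds+dM_s\big).$$
Convolving with $\ell$ gives
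$$S_t:=\int_T^t\ell(t-s)Y_s\,ds=\int_T^t\gamma_T(s)\,ds+M_t-M_T.$$
The martingale $\int1_{Y=0}\,dM$ has zero quadratic variation. Therefore, in probability,
$$\int_T^t1_{Y_s=0}\,\gamma_T(s)\,ds=\lim_{N\to\infty}\int_T^te^{-NY_s}\,dS_s.$$
Approximate the integrals on the right by Riemann sums and take a diagonal sequence. The left side is then a limit in probability of Borel functionals of $Y|_{[T,t]}$. We can choose the same functionals for $X$ and $X^\infty$. This convergence depends only on the law of the path $Y$.

Now take any coupling $(Y^1,Y^2)$ in which each component has the law of $X$ or of $X^\infty$. Apply the above to all rational $t$. Almost surely on the event $\{Y^1=Y^2\text{ on }[T,T+L)\}$,
$$\gamma^1(t)-\gamma^2(t)=H(t):=\int_{-\infty}^T\pi(t-s)(Y_s^2-Y_s^1)\,ds\tag{19}$$
for almost every zero $t$ of $Y^2$ in $[T,T+L)$. Here $\gamma^1,\gamma^2$ are the deterministic densities in (9).

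**Step 3: analytic continuation.** We have $\pi(t)=c\int_\rho^\infty e^{-tz}(z-\rho)^\alpha dz$ for some $c>0$. Hence, for $t>T$,
$$H(t)=c\int_\rho^\infty e^{-(t-T)z}(z-\rho)^\alpha\int_0^\infty e^{-zx}(Y^2-Y^1)_{T-x}\,dx\,dz.$$
These integrals converge absolutely almost surely, because the means are bounded. So $H$ is real analytic on $(T,\infty)$. By uniqueness of Laplace transforms, applied twice, $H$ determines $Y^2-Y^1$ almost everywhere on $(-\infty,T)$.

**Proof of (b).** Let $Y^1,Y^2$ be copies of $X^\infty$ that agree on $[T,\infty)$ and are conditionally independent given that part of the path. By Step 1 and (19), $H$ almost surely vanishes on a set of positive measure. By Step 3, $Y^1=Y^2$. So the conditional law of the path given its restriction to $[T,\infty)$ is a point mass.

In particular, the event $\{X_0^\infty=0\}$ belongs to every future σ-field, up to null sets. The strong mixing coefficients are thus at least $p_0(1-p_0)$.

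**Proof of (a).** Take any coupling of $Y^1=X$ and $Y^2=X^\infty$. Two distinct analytic functions agree only on a null set. So only countably many analytic functions on $(T,\infty)$ agree with the fixed function $\gamma^1-\gamma^2$ on a set of positive measure.

On $A_L\cap\{X=X^\infty\text{ on }[T,T+L)\}$, the function $H$ is almost surely one of them, by (19). Recall that $Y^1=0$ at negative times. By Step 3, $X^\infty|_{(-\infty,0)}$ then lies in a fixed countable set. By Step 1, this has probability zero.

Thus, in every coupling, the paths differ on $[T,T+L)$ with probability at least $\mathbb P(A_L)$. Any coupling of the restricted paths extends to a coupling of the whole paths. The total variation distance is therefore at least $\mathbb P(A_L)$. This is at least $p_0$ for finite $L$, and equals $1$ for $L=\infty$. ∎
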